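\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\one{\mathbf{1}}
\newcommand\B{\mathrm{B}}
\newcommand\BV{\mathrm{BV}}
\newcommand\D{\mathrm{D}}
\newcommand\I{\mathrm{I}}
\newcommand\Lp{\mathrm{L}}
\newcommand\W{\mathrm{W}}
\newcommand\Per{\mathrm{P}}
\newcommand\TV{\mathrm{TV}}
\newcommand\Err{\mathrm{R}}
\newcommand\Hs{\mathcal{H}^{N-1}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\p{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\ol{\overline}
\newcommand\hPhi{\widehat\Phi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

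\begin{document}

\title{A short proof of lower semicontinuity\\
for anisotropic $\TV$ functionals with signed measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Ficola and Schmidt that
anisotropic total variation functionals with measure terms are
$\Lp^1$ lower semicontinuous on $\BV$ under sharp isoperimetric conditions.
The proof truncates a convergent sequence between two Lipschitz functions,
built from the maximum and the minimum of $2N$ shifted mollifications of its
limit. The same tools yield their results on minimizers and recovery sequences.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $N\in\N$, let $\Omega\subseteq\R^N$ be bounded and open with Lipschitz
boundary, and fix $u_0\in\W^{1,1}(\R^N)$. Given an integrand $\p(x,\xi)$ which is
convex and positively $1$-homogeneous in $\xi$, and two non-negative measures
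$\mu_\pm$ on $\Omega$, the functional
\[
  \Phi[u]:=\int_\Omega\p(\,\cdot\,,\nabla u)\dd x+\int_\Omega u^\ast\dd(\mu_+-\mu_-)
  \qquad\text{for }u\in\W^{1,1}_{u_0}(\Omega):=u_0+\W^{1,1}_0(\Omega)
\]
extends to $\BV(\Omega)$ as
\begin{equation}\label{eq:functional}
  \hPhi[u]:=\TV_\p^{u_0}[u]+\I[u]\,,
  \qquad\text{where}\qquad
  \I[u]:=\int_\Omega u^-\dd\mu_+-\int_\Omega u^+\dd\mu_-\,.
\end{equation}
Here $\TV_\p^{u_0}$ is the $\p$-variation with boundary penalization, and $u^\pm$
are the approximate upper and lower limits of $u$. The main theorem of Ficola and
Schmidt \cite[Theorem 3.5]{FS} states that $\hPhi$ is $\Lp^1(\Omega)$ lower
semicontinuous if $\mu_\pm$ satisfy isoperimetric conditions (ICs) with constant
$1$. The difficulty is that $\I$ alone is not lower semicontinuous, so that its
defect must be paid for by the variation. Our purpose is to give a simpler proof
of this theorem in full generality.

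ICs are classical in the prescribed-mean-curvature problem
\cite{Giaquinta,Giusti}. Semicontinuity with measure terms was studied on Sobolev
spaces by Carriero--Leaci--Pascali \cite{CLP}, for the perimeter by Schmidt
\cite{Schmidt25}, and for the area by Leonardi--Comi \cite{LC}, who treat measures
of a particular structure with IC constant below $1$. The result for general
linear-growth integrands in \cite{FS2} is obtained by reduction to \cite{FS}.
Thus the only proof of the full theorem known to us is the original one. It
first establishes semicontinuity for a functional on sets, by means of
$1$-capacity and the exterior approximation lemma \cite[Lemma 4.4]{Schmidt25}. It
then transfers the ICs to small-volume ICs on $\R^N$, integrates over the level
sets of truncated non-negative functions, and finally recombines positive and
negative parts; see \cite[Sections 6 and 7.1]{FS}.

We argue directly with functions, on the basis of two observations. The first is
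that, by the IC, replacing $u$ with $\min\{u,w\}$ for Lipschitz $w$ raises $\hPhi$
by at most a multiple of
\begin{equation}\label{eq:intro-error}
  \int_{\Omega\cap\{u\ge w\}}|\nabla w|\dd x+\int_{\partial\Omega}(u_0-w)_+\dd\Hs\,.
\end{equation}
This error contains no derivative of $u$ and is upper semicontinuous under a.e.\
convergence of $u$. The second is that, for fixed $u$, the error can be made
small with $w$ close to $u^+$. Up to a small added constant and a cut-off in
height, one can take
\begin{equation}\label{eq:intro-max}
  w(x)=\max_{1\le i\le N,\,\pm}(u\ast\varrho_r)(x\pm Nre_i)
\end{equation}
with a mollifier $\varrho_r$. Indeed, at a jump point one of the $2N$ averages is
taken entirely on the upper side of the jump. If now $u_k\to u$, we truncate $u_k$
from above by such a $w$ and from below by its counterpart $v$. For the truncated
functions, $\I$ is bounded below by $\int v\dd\mu_+-\int w\dd\mu_-\approx\I[u]$, and
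Reshetnyak's theorem takes care of the variation. The proof needs no
semicontinuity theorem for sets with measure terms, no capacity, no small-volume
IC, and no theorem on one-sided approximation. The external results it uses are
classical and are listed in Section~\ref{sec:prelim}.

Several of the underlying ideas have precedents. Enclosing the limit between an
inner and an outer approximation, and applying the IC to what protrudes, is the
mechanism used for sets in \cite{Schmidt25} and \cite[Theorem 6.2]{FS}. A fine
truncation of the sequence is combined with an IC in \cite{LC}, and truncation by
non-constant barriers also occurs in work on approximation in energy \cite{BMT}.
Approximations of $u^+$ are provided by Carriero--Dal Maso--Leaci--Pascali
\cite[Theorem 3.3]{CDLP} and Comi--Leonardi \cite[Theorem 3.2]{CL}; for sets compare
\cite{CT}. What we contribute is the estimate with the error
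\eqref{eq:intro-error} and the observation that the elementary formula
\eqref{eq:intro-max} makes this error small.

Sections~\ref{sec:prelim} and \ref{sec:statements} contain preliminaries and
statements. The two observations are proved in Section~\ref{sec:tools} and
combined in Section~\ref{sec:lsc}. The other two main theorems of \cite{FS}, on
minimizers and on recovery sequences, follow quickly from the same tools, and we
prove them in Sections~\ref{sec:exist} and \ref{sec:recovery}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $a\wedge b:=\min\{a,b\}$, $a\vee b:=\max\{a,b\}$, $a_+:=a\vee0$, and
$\tau_M(a):=(a\wedge M)\vee(-M)$. For measurable $A\subseteq\R^N$, the sets $A^1$
and $A^+$ consist of the points where $A$ has density $1$ and positive upper
density, respectively, and $\Per(A)$ is the perimeter of $A$ in $\R^N$. For
measurable $u$ we set
\[
  u^+(x):=\sup\{t:x\in\{u>t\}^+\}\,,\qquad
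  u^-(x):=\sup\{t:x\in\{u>t\}^1\}\,,\qquad
  u^\ast:=\tfrac12(u^++u^-)\,.
\]
These definitions give $(-u)^\pm=-u^\mp$ and, for continuous $w$,
\begin{equation}\label{eq:rep}
  (u\wedge w)^\pm=u^\pm\wedge w\,,\qquad
  (u\vee w)^\pm=u^\pm\vee w\,,\qquad
  (u-w)^\pm=u^\pm-w\,.
\end{equation}
Strict convergence $u_k\to u$ in $\BV(\R^N)$ means convergence in $\Lp^1(\R^N)$
together with $|\D u_k|(\R^N)\to|\D u|(\R^N)$.

\subsection{Basic \texorpdfstring{$\BV$}{BV} theory}

We write $\D u=\nabla u\,\mathcal L^N+\D^su$ for the Lebesgue decomposition, and we
recall that $\nabla u=\nabla w$ a.e.\ on $\{u=w\}$ for $\BV$ functions $u,w$
\cite[Proposition 3.73, Theorem 3.83]{AFP}. The measure $|\D u|$ vanishes on
$\Hs$-null sets \cite[Lemma 3.76]{AFP}. The perimeter is lower semicontinuous and
satisfies $\Per(A\cap B)+\Per(A\cup B)\le\Per(A)+\Per(B)$
\cite[Proposition 3.38]{AFP}.

\begin{thm}[{Federer--Vol'pert; \cite[Theorem 3.78]{AFP}}]\label{thm:FV}
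Let $u\in\BV(\R^N)$. For $\Hs$-a.e.\ $x$, the values $u^\pm(x)$ are finite, and
there is a unit vector $\nu$ such that, as $r\searrow0$,
\[
  u(x+r\,\cdot\,)\to U\quad\text{in }\Lp^1_{\mathrm{loc}}(\R^N)\,,
  \qquad\text{where}\qquad
  U(\xi):=\begin{cases}u^+(x)&\text{if }\xi\cdot\nu\ge0\,,\\
                       u^-(x)&\text{if }\xi\cdot\nu<0\,.\end{cases}
\]
If $u\in\W^{1,1}(\R^N)$, then $u^+=u^-$ holds $\Hs$-a.e.
\end{thm}

For $u\in\BV(\Omega)$, let $\ol u\in\BV(\R^N)$ be the extension of $u$ by $u_0$. On
$\partial\Omega$ the symbols $u$ and $u_0$ stand for traces, which are
$\Hs$-integrable. There we have $\D\ol u=(u-u_0)\nu_\Omega\Hs$ with the inward
normal $\nu_\Omega$, and $\ol u^{\,+}=u\vee u_0$, $\ol u^{\,-}=u\wedge u_0$ hold
$\Hs$-a.e.\ \cite[Theorem 3.87, Corollary 3.89]{AFP}.

We also use two standard consequences of the Lipschitz property of
$\partial\Omega$. The second is needed only in Section~\ref{sec:recovery}.

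\begin{thm}[approximation from the interior]\label{thm:interior}\leavevmode
\begin{enumerate}
\item[\rm(i)] There are increasing open sets $\Omega_j\Subset\Omega$ with union
$\Omega$ and $\Per(\Omega_j)\to\Per(\Omega)$; see \textup{\cite{MP}} or
\textup{\cite[Theorem 1.1]{Schmidt15}}.
\item[\rm(ii)] For $u\in\BV(\Omega)$ there are $a_k\in\W^{1,1}(\R^N)$ with $a_k=u_0$
outside $\Omega$ and $a_k\to\ol u$ strictly in $\BV(\R^N)$; see
\textup{\cite[Lemma B.2]{Bildhauer}} or \textup{\cite[Theorem 1.2]{Schmidt15}}.
\end{enumerate}
\end{thm}

\subsection{Anisotropic total variations}

\begin{assum}[integrand]\label{assum:phi}
The function $\p\colon\R^N\times\R^N\to[0,\infty)$ is continuous, is convex and
positively $1$-homogeneous in its second variable, and satisfies
$\alpha|\xi|\le\p(x,\xi)\le\beta|\xi|$ with constants $0<\alpha\le\beta<\infty$.
\end{assum}

In \cite{FS} convexity is required for a.e.\ $x$, which is equivalent by
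continuity. The assumption gives
\begin{equation}\label{eq:triangle}
  \p(x,\zeta)+\p(x,\xi-\zeta)\le\p(x,\xi)+2\beta|\zeta|
  \qquad\text{for all }x,\xi,\zeta\in\R^N\,.
\end{equation}
We put $\widetilde\p(x,\xi):=\p(x,-\xi)$. For an $\R^N$-valued measure $\lambda$ let
$|\lambda|_\p:=\p\big(\,\cdot\,,\frac{\mathrm d\lambda}{\mathrm d|\lambda|}\big)|\lambda|$,
and let $\Per_\p(A):=|\D\one_A|_\p(\R^N)$, with value $\infty$ if $\Per(A)=\infty$.
The first term in \eqref{eq:functional} is
\[
  \TV_\p^{u_0}[u]:=|\D\ol u|_\p(\ol\Omega)
  =\int_\Omega\p(\,\cdot\,,\nabla u)\dd x+|\D^su|_\p(\Omega)
  +\int_{\partial\Omega}\p(\,\cdot\,,(u-u_0)\nu_\Omega)\dd\Hs\,,
\]
and $\TV_\p^0$ denotes the same functional with boundary datum $0$.

\begin{thm}[{Reshetnyak; \cite[Theorems 2.38, 2.39]{AFP}}]\label{thm:Resh}
Let $u_k,u\in\BV(\R^N)$ and $u_k\to u$ in $\Lp^1(\R^N)$. Then
$|\D u|_\p(\R^N)\le\liminf_k|\D u_k|_\p(\R^N)$. If the convergence is strict, then
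$|\D u_k|_\p(\R^N)\to|\D u|_\p(\R^N)$, and
$\int\eta\dd|\D u_k|\to\int\eta\dd|\D u|$ for all bounded continuous $\eta$.
\end{thm}

Since $|\D\ol u|_\p(\R^N)-\TV_\p^{u_0}[u]$ does not depend on $u$, it follows that
$\TV_\p^{u_0}$ is $\Lp^1(\Omega)$ lower semicontinuous on $\BV(\Omega)$.

Finally, for a $\BV$ function $u$ on an open set and $E_t:=\{u>t\}$, we have the
well-known identities of measures (compare \cite{AB})
\begin{equation}\label{eq:coarea}
  |\D u|_\p=\int_\R|\D\one_{E_t}|_\p\dd t
  \qquad\text{and}\qquad
  |\D u|_\p=|\D(u\vee0)|_\p+|\D(u\wedge0)|_\p\,.
\end{equation}
Indeed, \cite[Theorem 3.40]{AFP} gives $\D u=\int\D\one_{E_t}\dd t$ and
$|\D u|=\int|\D\one_{E_t}|\dd t$. The unit densities $\nu_u$ of $\D u$ and $\nu_t$ of
$\D\one_{E_t}$ therefore satisfy $\iint(1-\nu_u\cdot\nu_t)\dd|\D\one_{E_t}|\dd t=0$,
so $\nu_t=\nu_u$ holds $|\D\one_{E_t}|$-a.e.\ for a.e.\ $t$. This yields the first
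identity, and the second follows by splitting the integral at $t=0$.

\section{Statement of the main results}\label{sec:statements}

From now on Assumption~\ref{assum:phi} and the following one, which is
\cite[Assumption 3.4]{FS}, are in force.

\begin{assum}[measures]\label{assum:mu}
The non-negative Radon measures $\mu_+$ and $\mu_-$ on $\Omega$ vanish on
$\Hs$-null sets, and $\int_\Omega z^+\dd\mu_\pm<\infty$ whenever
$0\le z\in\BV(\Omega)$.
\end{assum}

Hence $\mu_\pm$ are finite and, as $|u^\pm|\le|u|^+$, both $u^+$ and $u^-$ lie in
$\Lp^1(\mu_++\mu_-)$ for every $u\in\BV(\Omega)$. The two measures need not be
mutually singular. We extend them by zero to $\R^N$.

\begin{defi}[ICs]
We say that the ICs hold with constant $C\ge0$ if every measurable
$A\Subset\Omega$ satisfies
\begin{equation}\label{eq:IC}
  \mu_-(A^+)-\mu_+(A^1)\le C\,\Per_\p(A)
  \qquad\text{and}\qquad
  \mu_+(A^+)-\mu_-(A^1)\le C\,\Per_{\widetilde\p}(A)\,.
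\end{equation}
\end{defi}

In the terminology of \cite{FS}, these are the $\p$-IC for $(\mu_-,\mu_+)$ and the
$\widetilde\p$-IC for $(\mu_+,\mu_-)$. The next three statements are Theorems 3.5,
3.8, and 3.10 of \cite{FS}, and the first is our main concern.

\begin{thm}[semicontinuity]\label{thm:lsc}
If the ICs hold with constant $1$, then
$\hPhi[u]\le\liminf_{k\to\infty}\hPhi[u_k]$ whenever $u_k,u\in\BV(\Omega)$ and
$u_k\to u$ in $\Lp^1(\Omega)$.
\end{thm}

\begin{thm}[existence]\label{thm:exist}
If the ICs hold with a constant $C<1$, then $\hPhi$ has a minimizer in
$\BV(\Omega)$. If they hold with constant $1$ and $u_0\in\Lp^\infty(\R^N)$, then
$\hPhi$ has a minimizer $u$ in $\BV(\Omega)$ with
$\|u\|_{\Lp^\infty(\Omega)}\le\|u_0\|_{\Lp^\infty(\R^N)}$.
\end{thm}

\begin{thm}[recovery sequences]\label{thm:recovery}
If $\mu_+\perp\mu_-$, then for each $u\in\BV(\Omega)$ there are
$u_k\in\W^{1,1}_{u_0}(\Omega)$ such that $\ol{u_k}\to\ol u$ strictly in $\BV(\R^N)$
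and $\Phi[u_k]\to\hPhi[u]$.
\end{thm}

\begin{rem}[reflection]\label{rem:reflection}
Replacing $(u,u_0,\p,\mu_+,\mu_-)$ with $(-u,-u_0,\widetilde\p,\mu_-,\mu_+)$
preserves the values of $\TV_\p^{u_0}[u]$ and $\I[u]$ and interchanges the two
inequalities in \eqref{eq:IC}. Each statement on truncation from above therefore
has a counterpart for truncation from below.
\end{rem}

\section{Truncation between Lipschitz barriers}\label{sec:tools}

\subsection{The ICs for functions}

The following lemma is a part of \cite[Theorem 4.2]{FS}. We prove it by the same
coarea argument, but reach the boundary through submodularity of the perimeter.

\begin{lem}[from sets to functions]\label{lem:IC}
If the ICs hold with constant $C$, then
\[
  C\,\TV_\p^0[z]+\I[z]\ge0\qquad\text{whenever }0\le z\in\BV(\Omega)\,.
\]
\end{lem}

\begin{proof}
Let $A\subseteq\Omega$ have finite perimeter, and take $\Omega_j$ from
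Theorem~\ref{thm:interior}(i). We have
\[
  \Per(A\cap\Omega_j)\le\Per(A)+\Per(\Omega_j)-\Per(A\cup\Omega_j)
  \qquad\text{and}\qquad
  \liminf_{j\to\infty}\Per(A\cup\Omega_j)\ge\Per(\Omega)\,.
\]
Hence $\one_{A\cap\Omega_j}\to\one_A$ strictly, and Theorem~\ref{thm:Resh} gives
$\Per_\p(A\cap\Omega_j)\to\Per_\p(A)$. The indicator functions of
$(A\cap\Omega_j)^+$ and $(A\cap\Omega_j)^1$ converge pointwise on $\Omega$ to those of
$A^+$ and $A^1$. So the first inequality in \eqref{eq:IC} passes from
$A\cap\Omega_j\Subset\Omega$ to $A$.

Now extend $z$ by zero and take $A=\{z>t\}$ for a.e.\ $t>0$. As
$\{z^+>t\}\subseteq A^+$ and $A^1\subseteq\{z^-\ge t\}$, we get
\[
  \mu_-(\{z^+>t\})-\mu_+(\{z^-\ge t\})\le C\,\Per_\p(\{z>t\})\,.
\]
Integration over $t>0$ and \eqref{eq:coarea} give the claim.
\end{proof}

\subsection{The cost of truncation}

For $u\in\BV(\Omega)$ and Lipschitz functions $v\le w$ on $\R^N$, we set
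\[
  \Err[u;v,w]:=\int_{\Omega\cap\{u\ge w\}}|\nabla w|\dd x
  +\int_{\Omega\cap\{u\le v\}}|\nabla v|\dd x
  +\int_{\partial\Omega}\big[(u_0-w)_++(v-u_0)_+\big]\dd\Hs\,.
\]

\begin{lem}[truncation estimate]\label{lem:cut}
If the ICs hold with constant $1$, then all such $u,v,w$ satisfy
\[
  \hPhi[(u\wedge w)\vee v]\le\hPhi[u]+2\beta\,\Err[u;v,w]\,.
\]
\end{lem}

\begin{proof}
We split $u=y+z$ with $y:=u\wedge w$ and $z:=(u-w)_+$, and compare the terms of the
functional one at a time.

\emph{Measure terms.} By \eqref{eq:rep} we have $y^\pm+z^\pm=u^\pm$, and hence
$\I[y]+\I[z]=\I[u]$.

\emph{Singular parts.} The second identity in \eqref{eq:coarea}, applied to $u-w$,
reads $|\D(u-w)|_\p=|\D z|_\p+|\D(y-w)|_\p$. Since $\D^sw=0$, this gives
$|\D^sy|_\p+|\D^sz|_\p=|\D^su|_\p$ on $\Omega$.

\emph{Absolutely continuous parts.} The pair $(\nabla y,\nabla z)$ equals
$(\nabla u,0)$ a.e.\ on $\{u\le w\}$ and $(\nabla w,\nabla u-\nabla w)$ a.e.\ on
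$\{u>w\}$. Thus \eqref{eq:triangle} gives
\[
  \p(\,\cdot\,,\nabla y)+\p(\,\cdot\,,\nabla z)
  \le\p(\,\cdot\,,\nabla u)+2\beta|\nabla w|\one_{\{u>w\}}
  \qquad\text{a.e.\ in }\Omega\,.
\]

\emph{Boundary terms.} The traces of $y$ and $z$ are $u\wedge w$ and $(u-w)_+$, and
they satisfy
\[
  \p(\,\cdot\,,(y-u_0)\nu_\Omega)+\p(\,\cdot\,,z\nu_\Omega)
  \le\p(\,\cdot\,,(u-u_0)\nu_\Omega)+2\beta(u_0-w)_+\,.
\]
Indeed, if $u\le w$, then $y=u$ and $z=0$. If $u>w\ge u_0$, then $y-u_0$ and $z$ are
non-negative with sum $u-u_0$, and homogeneity gives equality. If $u>w$ and
$u_0>w$, we use \eqref{eq:triangle} with $\zeta=(w-u_0)\nu_\Omega$.

Adding the four contributions, we obtain
\[
  \hPhi[y]+\big(\TV_\p^0[z]+\I[z]\big)
  \le\hPhi[u]+2\beta\int_{\Omega\cap\{u>w\}}|\nabla w|\dd x
  +2\beta\int_{\partial\Omega}(u_0-w)_+\dd\Hs\,,
\]
and the bracket on the left is non-negative by Lemma~\ref{lem:IC}. The reflected
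estimate (Remark~\ref{rem:reflection}), applied to $y$, is
\[
  \hPhi[y\vee v]\le\hPhi[y]+2\beta\int_{\Omega\cap\{y<v\}}|\nabla v|\dd x
  +2\beta\int_{\partial\Omega}(v-u_0)_+\dd\Hs\,.
\]
Since $v\le w$ implies $\{y<v\}=\{u<v\}$, the two estimates combine to the claim.
\end{proof}

\subsection{Construction of barriers}

Fix $0\le\varrho\in\mathrm C^\infty_{\mathrm c}(\B_1)$ with $\int\varrho\dd x=1$, let
$\varrho_r:=r^{-N}\varrho(\,\cdot\,/r)$, and let $Y:=\{\pm Ne_1,\dots,\pm Ne_N\}$. For
$u\in\Lp^1_{\mathrm{loc}}(\R^N)$ we define
\[
  S_ru(x):=\max_{h\in Y}\,(u\ast\varrho_r)(x+rh)\,.
\]
Then $-S_r(-u)$ is the corresponding minimum, so $-S_r(-u)\le S_ru$. If
$u\in\BV(\R^N)$, then $S_ru$ is Lipschitz and belongs to $\W^{1,1}(\R^N)$.

\begin{lem}[upper mollification]\label{lem:S}
For $u\in\BV(\R^N)$ and $\delta>0$, we have, as $r\searrow0$,
\[
  S_ru\to u^+\quad\Hs\text{-a.e.}
  \qquad\text{and}\qquad
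  \int_{\{u\ge S_ru+\delta\}}|\nabla S_ru|\dd x\to0\,.
\]
\end{lem}

\begin{proof}
Let $x$, $\nu$, $U$ be as in Theorem~\ref{thm:FV}. By scaling,
\[
  (S_ru)(x+r\,\cdot\,)=S_1[u(x+r\,\cdot\,)]\to S_1U\qquad\text{locally uniformly.}
\]
Some $h\in Y$ satisfies $h\cdot\nu\ge1$, and then $(h-\zeta)\cdot\nu>0$ for all
$\zeta\in\B_1$. As $U(\xi)$ is a non-decreasing function of $\xi\cdot\nu$, we infer
$(U\ast\varrho)(\xi+h)\ge U(\xi)$ for all $\xi$. Hence
\[
  U\le S_1U\le u^+(x)=U(0)\qquad\text{on }\R^N\,.
\]
Evaluation at $0$ gives $S_ru(x)\to u^+(x)$, which is the first claim. Moreover,
for $F_r:=\{u\ge S_ru+\delta\}$ we get
\[
  \theta_r(x):=r^{-N}|F_r\cap\B_{(N+1)r}(x)|
  \le\frac1\delta\int_{\B_{N+1}}(u-S_ru)_+(x+r\xi)\dd\xi
  \longrightarrow\frac1\delta\int_{\B_{N+1}}(U-S_1U)_+\dd\xi=0\,.
\]
Thus $\theta_r\to0$ holds $\Hs$-a.e., and therefore $|\D u|$-a.e. Next, for a.e.\
$x'\in\R^N$,
\[
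  |\nabla S_ru(x')|\le\max_{h\in Y}|(\D u\ast\varrho_r)(x'+rh)|
  \le\|\varrho\|_\infty\,r^{-N}|\D u|(\B_{(N+1)r}(x'))\,.
\]
Fubini's theorem gives
$\int_{F_r}|\nabla S_ru|\dd x'\le\|\varrho\|_\infty\int_{\R^N}\theta_r\dd|\D u|$.
Since $\theta_r\le|\B_{N+1}|$, the right-hand side tends to $0$ by dominated
convergence.
\end{proof}

Let $m$ be the sum of $\mu_+$, $\mu_-$, the Lebesgue measure on $\Omega$, and $\Hs$
on $\partial\Omega$. This finite measure vanishes on $\Hs$-null sets, and
$\ol u^{\,\pm}\in\Lp^1(m)$ for every $u\in\BV(\Omega)$.

\begin{prop}[barriers]\label{prop:barriers}
For each $u\in\BV(\Omega)$ there are Lipschitz functions $v_j\le w_j$ on $\R^N$
such that
\[
  v_j\to\ol u^{\,-}\quad\text{and}\quad w_j\to\ol u^{\,+}\quad\text{in }\Lp^1(m)\,,
  \qquad\text{and}\qquad\Err[u;v_j,w_j]\to0\,.
\]
\end{prop}

\begin{proof}
For $j\in\N$ and $r>0$ consider
\[
  v_{j,r}:=-\tau_j\big(S_r(-\ol u)+\tfrac1j\big)
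  \quad\le\quad
  w_{j,r}:=\tau_j\big(S_r\ol u+\tfrac1j\big)\,.
\]
We have $\nabla w_{j,r}=0$ a.e.\ outside the open set where $|S_r\ol u+\frac1j|<j$,
and on this set $w_{j,r}=S_r\ol u+\frac1j$. So Lemma~\ref{lem:S} with
$\delta=\frac1j$ and bounded convergence give, for fixed $j$ and $r\searrow0$,
\[
  \int_{\{\ol u\ge w_{j,r}\}}|\nabla w_{j,r}|\dd x\to0
  \qquad\text{and}\qquad
  w_{j,r}\to\tau_j\big(\ol u^{\,+}+\tfrac1j\big)\quad\text{in }\Lp^1(m)\,.
\]
The last function tends to $\ol u^{\,+}$ in $\Lp^1(m)$ as $j\to\infty$, by dominated
convergence. The same reasoning applies to $-\ol u$ and $-v_{j,r}$. Hence, for
sufficiently small $r_j$, the functions $v_j:=v_{j,r_j}$ and $w_j:=w_{j,r_j}$ have
the claimed limits, and the first two terms of $\Err[u;v_j,w_j]$ tend to $0$. So
does the third, because $\ol u^{\,-}\le u_0\le\ol u^{\,+}$ holds $\Hs$-a.e.\ on
$\partial\Omega$.
\end{proof}

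\section{Existence theory}

\subsection{Lower semicontinuity}\label{sec:lsc}

\begin{proof}[Proof of Theorem~\ref{thm:lsc}]
After passing to a subsequence, we may assume that $\hPhi[u_k]$ tends to the lower
limit $L\in[-\infty,\infty]$ of the original sequence and that $u_k\to u$ a.e.\ in
$\Omega$. Take $v_j\le w_j$ from Proposition~\ref{prop:barriers}. For fixed $j$ we
have $\limsup_k\one_{\{u_k\ge w_j\}}\le\one_{\{u\ge w_j\}}$ and
$\limsup_k\one_{\{u_k\le v_j\}}\le\one_{\{u\le v_j\}}$ a.e., so Fatou's lemma gives
\[
  \limsup_{k\to\infty}\Err[u_k;v_j,w_j]\le\Err[u;v_j,w_j]\,.
\]
We can thus choose $k_j\to\infty$ with $\Err[u_{k_j};v_j,w_j]\to0$. By
Lemma~\ref{lem:cut}, the functions $y_j:=(u_{k_j}\wedge w_j)\vee v_j$ satisfy
\[
  \limsup_{j\to\infty}\hPhi[y_j]\le L\,.
\]
From $v_j\le y_j\le w_j$ we obtain $y_j\to u$ in $\Lp^1(\Omega)$, and hence
$\liminf_j\TV_\p^{u_0}[y_j]\ge\TV_\p^{u_0}[u]$ by Theorem~\ref{thm:Resh}. As the
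barriers are continuous, we also have $v_j\le y_j^\pm\le w_j$ everywhere in $\Omega$,
and hence
\[
  \I[y_j]\ge\int_\Omega v_j\dd\mu_+-\int_\Omega w_j\dd\mu_-\longrightarrow\I[u]\,.
\]
Altogether, $\hPhi[u]\le\liminf_j\hPhi[y_j]\le L$.
\end{proof}

\subsection{Existence of minimizers}\label{sec:exist}

As in \cite{FS}, this is an application of the direct method.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Theorem~\ref{thm:lsc} and the compactness of $\BV(\Omega)$ in $\Lp^1(\Omega)$, it
suffices to find a minimizing sequence which is bounded in $\BV(\Omega)$.

Let $C<1$. By \eqref{eq:rep} and \eqref{eq:coarea}, both $\I$ and $\TV_\p^0$ are
additive under the splitting $u=(u\vee0)+(u\wedge0)$. So Lemma~\ref{lem:IC} and its
reflection give $\I[u]\ge-C\,\TV_\p^0[u]$ for all $u\in\BV(\Omega)$, and
\[
  \hPhi[u]\ge(1-C)\,\TV_\p^0[u]-\beta\int_{\partial\Omega}|u_0|\dd\Hs\,.
\]
By Poincar\'e's inequality for the zero extension of $u$, the quantity
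$\TV_\p^0[u]$ controls $\|u\|_{\BV(\Omega)}$. Hence every minimizing sequence is
bounded.

Let $C=1$ and $M:=\|u_0\|_{\Lp^\infty(\R^N)}<\infty$. Since $\Err[u;-M,M]=0$,
Lemma~\ref{lem:cut} gives $\hPhi[\tau_Mu]\le\hPhi[u]$. So there is a minimizing
sequence with $|u_k|\le M$. It is bounded in $\BV(\Omega)$, because
$\hPhi[u_k]\ge\alpha|\D u_k|(\Omega)-M(\mu_++\mu_-)(\Omega)$, and the bound $M$ passes
to its limit points.
\end{proof}

\section{Existence of recovery sequences}\label{sec:recovery}

The gluing with cut-off functions and the truncation of the boundary datum below
follow \cite[Proposition 4.4 and Section 8]{FS}. The operator $S_r$ replaces the
theorems on one-sided approximation \cite{CDLP} and on pointwise convergence
\cite{Lahti} used there.

\begin{proof}[Proof of Theorem~\ref{thm:recovery}]
For $b\in\W^{1,1}(\R^N)$ we set
\[
  \Delta(b,\ol u):=\|b-\ol u\|_{\Lp^1(\R^N)}+\big||\D b|(\R^N)-|\D\ol u|(\R^N)\big|
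  +\int_\Omega|b^\ast-u^-|\dd\mu_++\int_\Omega|b^\ast-u^+|\dd\mu_-\,.
\]
If $b=u_0$ outside $\Omega$, then $b$ restricts to an element of
$\W^{1,1}_{u_0}(\Omega)$. By Theorem~\ref{thm:Resh}, it suffices to find such $b$
with $\Delta(b,\ol u)$ arbitrarily small.

\emph{Step 1.} Suppose $|\ol u|\le M$. Take $a_k$ from
Theorem~\ref{thm:interior}(ii). Passing to $\tau_Ma_k$, we may assume $|a_k|\le M$.
The functions $w_k:=S_{1/k}\ol u$ and $v_k:=-S_{1/k}(-\ol u)$ are also bounded by
$M$, and they converge strictly to $\ol u$. Indeed, this is true for each shifted
mollification. If two sequences $f_k,g_k\in\W^{1,1}(\R^N)$ converge strictly to
$\ol u$, then so do $f_k\vee g_k$ and $f_k\wedge g_k$, by lower semicontinuity and
the identity
$|\nabla(f_k\vee g_k)|+|\nabla(f_k\wedge g_k)|=|\nabla f_k|+|\nabla g_k|$.

Given $\eps>0$, we use $\mu_+\perp\mu_-$ to choose disjoint compact sets
$K_\pm\subseteq\Omega$ with $\mu_\pm(\Omega\setminus K_\pm)<\eps$. Take
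$\eta_\pm\in\mathrm C^\infty_{\mathrm c}(\Omega)$ with values in $[0,1]$, with
disjoint supports, and with $\eta_\pm=1$ near $K_\pm$. Put
$\eta_0:=1-\eta_+-\eta_-$ and
\[
  b_k:=\eta_+v_k+\eta_-w_k+\eta_0a_k\,.
\]
Then $b_k=u_0$ outside $\Omega$, $|b_k|\le M$, $b_k\to\ol u$ in $\Lp^1(\R^N)$, and
\[
  |\nabla b_k|\le\eta_+|\nabla v_k|+\eta_-|\nabla w_k|+\eta_0|\nabla a_k|
  +|v_k-a_k||\nabla\eta_+|+|w_k-a_k||\nabla\eta_-|\,.
\]
The integral of the right-hand side tends to $|\D\ol u|(\R^N)$ by
Theorem~\ref{thm:Resh}, so $b_k\to\ol u$ strictly. By Lemma~\ref{lem:S}, we have
$b_k^\ast=v_k\to u^-$ on $K_+$ and $b_k^\ast=w_k\to u^+$ on $K_-$, up to $\Hs$-null
sets. Bounded convergence gives $\limsup_k\Delta(b_k,\ol u)\le4M\eps$, as required.

\emph{Step 2.} In general, Step 1 applied to $\tau_Mu$ with boundary datum
$\tau_Mu_0$ provides $b_M\in\W^{1,1}(\R^N)$ with $b_M=\tau_Mu_0$ outside $\Omega$ and
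$\Delta(b_M,\tau_M\ol u)<1/M$. Let $g_M:=u_0-\tau_Mu_0$. As $M\to\infty$, we have
$\tau_M\ol u\to\ol u$ strictly and $g_M\to0$ in $\W^{1,1}(\R^N)$. By \eqref{eq:rep}
and dominated convergence, we also have $(\tau_Mu)^\pm\to u^\pm$ and $g_M^\ast\to0$ in
$\Lp^1(\mu_++\mu_-)$. Thus $b_M+g_M$ equals $u_0$ outside $\Omega$ and satisfies
$\Delta(b_M+g_M,\ol u)\to0$.
\end{proof}

\end{document}
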